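\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mat}{\mathrm{M}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}

\title{A Rank-Independent Polynomial Distance Lemma\\ Over Finite Classical Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A non-zero polynomial function of degree $d$ on $\F_q^n$ is non-zero on at least a $\delta_q(d)$ fraction of the points, where $\delta_q(d)\ge\max\{q^{-d/(q-1)},1-d/q\}$ is the relative distance of the Reed--Muller code. We prove that this remains true, up to an exponentially small error, when affine space is replaced by one of the groups $\SL_N(q)$, $\SU_N(q)$, $\Sp_N(q)$ or $\Omega_N(q)$ with $N\geq 7$. A degree-$d$ polynomial in the entries of $g$ and $g^{-1}$ that does not vanish on the whole group is non-zero with probability at least $\delta_q(d)-q^{6-N/8}$. The main term is optimal and an error term is necessary. We also prove the bound $\delta_q(d)^C$, with an absolute constant $C$, for every degree and every field. For $\GL_N(q)$ with $N$ large, and polynomials in the entries of $g$, we find the exact minimum.

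The Schwartz--Zippel estimates previously available for these groups, such as that of Breuillard, Green, Guralnick and Tao (JEMS 2015), have constants that depend on the rank, and they give no information over small fields. As one consequence of our bounds, an equation with constants of length $\ell$ in the corresponding simple group either holds identically or fails with probability at least $2^{-O(\ell)}$, whatever the rank and the field.

The proof covers the group by affine spaces, namely the cosets of certain abelian unipotent subgroups, and shows that a random one of these is a good sampler.
\end{abstract}

\tableofcontents

\section{Introduction}

The Schwartz--Zippel lemma \cite{Ore22,DL78,Zip79,Sch80} bounds the fraction of zeroes of a polynomial in terms of its degree. Over a finite field, its sharp form is the formula for the distance of Reed--Muller codes \cite{KLP68}. Write $d=a(q-1)+b$ with $0\le b<q-1$, and put
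\[
\delta_q(d):=\Big(1-\frac bq\Big)q^{-a}.
\]
A polynomial of degree at most $d$ that is not the zero function on $\F_q^n$ is non-zero on at least a $\delta_q(d)$ fraction of the points. Two features account for much of the use of this statement. It does not depend on the number of variables, and it has content over every field, including $\F_2$.

In group theory one needs such a statement with a matrix group in place of $\F_q^n$, since conditions like ``$g$ preserves a given subspace'' or ``$g$ solves a given word equation'' are of low degree in the entries of $g$ and $g^{-1}$. Breuillard, Green, Guralnick and Tao \cite[Proposition 5.4]{BGGT15} proved a version for finite groups of Lie type as a step in their work on expansion. For Chevalley groups it bounds the fraction of zeroes by $O(d/q)$. However, the implied constant depends on the rank, so both of the features above are lost. In particular, nothing follows for $\Sp_N(2)$ as $N$ grows.

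We consider the classical groups, which are the groups of Lie type whose rank is unbounded. Throughout, a \emph{classical group of dimension $N$ over $\F_q$} is one of
\[
\SL_N(q),\qquad \SU_N(q),\qquad \Sp_N(q),\qquad \Omega^{\epsilon}_N(q),\qquad\text{with } N\ge 7,
\]
where $q$ is odd for orthogonal groups of odd dimension. It consists of $N\times N$ matrices over $\K$, where $\K=\F_{q^2}$ for unitary groups and $\K=\F_q$ otherwise. A function on the group has \emph{degree at most $d$} if it is given by a polynomial of total degree at most $d$ in the entries of $g$ and $g^{-1}$, with coefficients in some field containing $\K$. The problem is the following.

\begin{center}
\emph{Is there a Schwartz--Zippel lemma for classical groups that is uniform in the rank and in the field?\\ If so, what is the right constant?}
\end{center}

The answer is yes, and the constant is asymptotically the same as for affine space.

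\begin{theorem}[Main Theorem]\label{thm:main}
There is an absolute constant $C\geq 1$ with the following property. Let $G$ be a classical group of dimension $N$ over $\F_q$, and let $f$ be a function of degree at most $d$ that is not identically zero on $G$. Then
\begin{align}
\Pr_{g\sim G}[f(g)\ne0]&\;\ge\;\delta_q(d)-q^{6-N/8},\label{eq:sharp}\\
\Pr_{g\sim G}[f(g)\ne0]&\;\ge\;\delta_q(d)^C.\label{eq:uniform}
\end{align}
\end{theorem}

The proof is completed in Section~\ref{sec:together}. As $N\to\infty$, the first bound equals $(1-o(1))\delta_q(d)$ for all $d\le (q-1)N/9$. The second is non-trivial for all values of the parameters, and it gives $\Pr[f=0]\le Cd/q$. Passing to the function $g\mapsto f(xg)$ shows that both bounds hold on every coset $xG$ in $\GL_N(\K)$.

\paragraph{Tightness.}
Let $d<N(q-1)$, take distinct non-zero $\beta_1,\dots,\beta_b\in\F_q$, and consider the polynomial
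\begin{equation}\label{eq:extremal}
\prod_{i=1}^a\big(1-x_i^{q-1}\big)\prod_{j=1}^b(x_{a+1}-\beta_j),
\end{equation}
which attains $\delta_q(d)$ and is non-zero at the origin. Evaluate it on the first column of $g$. In $\SL_N(q)$ and $\Sp_N(q)$ this column is a uniform non-zero vector, so the value is non-zero with probability exactly
\begin{equation}\label{eq:omega}
\frac{\delta_q(d)\,q^N-1}{q^N-1}.
\end{equation}
Thus the main term of \eqref{eq:sharp} cannot be raised, and an error term cannot be avoided. For $d=N(q-1)-1$ the value \eqref{eq:omega} is about $\delta_q(d)/2$. Hence the range of degrees in which we obtain $(1-o(1))\delta_q(d)$ is optimal up to a constant factor. In the other two families one evaluates \eqref{eq:extremal} on $\F_q$-coordinates of $gv$, for a non-zero singular vector $v$. By the usual Gauss sum estimate, the probability is then $\delta_q(d)+O(q^{2-N/2})$.

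For $\GL_N(q)$ with $N$ large, and polynomials in the entries of $g$ alone, we show that \eqref{eq:omega} is the exact minimum (Theorem~\ref{thm:exact}). We do not determine the exact minimum for the other families, nor the best exponent in the error term, nor the best value of $C$.

\paragraph{Proof Techniques.}
The usual induction on the variables is hard to imitate, because the entries of a matrix in $G$ are tied together by about $N^2$ equations when $G$ preserves a form. For $\GL_N(q)$ one can apply the affine lemma to $f\cdot\det$, but this gives only $\delta_q(d+N)$.

We use instead the affine spaces that lie inside $G$. Take a subgroup $U=I+\mathfrak u$, where $\mathfrak u$ is a linear space of matrices any two of which have product zero. On a coset of any conjugate of $U$, the entries of both $g$ and $g^{-1}$ are affine functions. So the affine lemma applies on each such coset with no loss of degree. Consider the walk that moves from $g$ to a random point of a random coset through $g$. If it starts in the support $S$ of $f$, it stays in $S$ with probability at least $\delta_q(d)$. On the other hand, if the walk expands well, a random point of $S$ stays in $S$ with probability not much larger than the density of $S$.

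Comparing these two estimates is the technique by which Amireddy, Behera, Srinivasan and Sudan \cite{ABSS25} proved a near-optimal distance lemma for Boolean slices, with embedded subcubes in the role of our cosets. In its spectral form it goes back to the distance bounds for Tanner and expander codes \cite{Tan81,SS96}.

What remains is to prove the expansion. The eigenvalues of the walk are the fractions $\dim\rho^U/\dim\rho$, where $\rho$ runs over the irreducible representations of $G$. We bound them in two ways.

For \eqref{eq:sharp} we find a copy of $\SL_2(Q)$ in $G$, with $Q$ exponentially large in $N$, whose unipotent subgroup lies in $U$. Apart from the vectors fixed by this whole copy, only an $O(1/Q)$ fraction of $\rho$ is fixed by $U$. The vectors fixed by the whole copy are few, because most of its diagonal elements have small centralizers in $G$. This argument gives explicit constants.

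A bound on the largest eigenvalue says nothing once $\delta_q(d)$ drops below it. For \eqref{eq:uniform} we therefore show that the eigenvalue of $\rho$ is at most a fixed negative power of $\dim\rho$, using the character bounds of Larsen and Tiep \cite{LT24}. A bounded number of steps of the walk is then pointwise close to uniform.

\paragraph{Related Work.}
The closest earlier result is the estimate of \cite{BGGT15} mentioned above. It covers all finite simple groups of Lie type, including the exceptional and low-dimensional ones that we leave out. It also assumes only that $f$ is non-zero on the ambient algebraic group, a hypothesis that is too weak when $q$ is small. Bounds of this kind appear in the recent work of Bradford, Ersoy, Schneider and Thom \cite{BEST26} on mixed identities. For linear forms on matrices of a given rank, the zeroes have been counted exactly \cite{Del78,BG20}. We are not aware of an earlier bound for classical groups that is independent of the rank and valid for arbitrary degree.

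\subsection{Applications of the Distance Lemma}

\paragraph{Hyperplane covering.}
Jamison \cite{Jam77} and Brouwer and Schrijver \cite{BS78} showed that $n(q-1)$ hyperplanes are needed to cover $\F_q^n$ while missing exactly one point. Call the zero set of a function of degree at most one on $G$ a \emph{hyperplane section}. The polynomial method, in the form used by Alon and F\"uredi \cite{AF93}, now gives the right order of magnitude for classical groups.

\begin{theorem}\label{thm:cover}
The least number of hyperplane sections whose union is $G\setminus\{I\}$ is $\Theta(qN^2)$, with absolute implied constants.
\end{theorem}

\begin{proof}
The entries of $g$ have at most $2N^2$ coordinates over $\F_q$, and each coordinate has degree one. (In the unitary case, the conjugates of the entries of $g$ are linear in the entries of $g^{-1}$.) Taking one section for each coordinate and each value that it does not have at $I$ gives a cover of size at most $2(q-1)N^2$.

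Conversely, a cover of size $d$ yields a function of degree at most $d$ that is non-zero only at $I$. By \eqref{eq:uniform} we get $1/|G|\ge\delta_q(d)^C\ge q^{-Cd/(q-1)}$. Hence $d\ge (q-1)\log_q|G|/C$, and $\log_q|G|=\Theta(N^2)$.
\end{proof}

\paragraph{A probability gap for equations with constants.}
Can an equation of bounded length hold for almost all tuples in a finite group without holding for all of them? For certain words without constants this is ruled out in \cite{DJMN20}. With constants it does happen in the alternating groups. Indeed, if $c\in A_n$ is a $3$-cycle, then $[x^{-1}cx,c]=1$ fails for some $x$, but only with probability $O(1/n)$. We show that it cannot happen in the simple classical groups: an equation of length $\ell$ that fails somewhere fails with probability at least $2^{-C\ell}$ (Theorem~\ref{thm:words}).

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} lists the results that we quote. In Section~\ref{sec:main} we define the walk, bound its eigenvalues and deduce Theorem~\ref{thm:main}. Section~\ref{sec:words} treats equations with constants, and Section~\ref{sec:exact} proves the exact bound for general linear groups.

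\section{Preliminaries}\label{sec:prelim}

\paragraph{Notations.}
We write $V=\K^N$, and $p$ for the characteristic. Expectations over finite sets are uniform, and $\langle\phi,\phi'\rangle=\E_g\phi(g)\overline{\phi'(g)}$. Representations are complex. If $\rho$ has character $\chi$ and $H$ is a subgroup, then $\rho^H$ is the space of $H$-fixed vectors, so that $\dim\rho^H=\E_{h\in H}\chi(h)$. The conjugacy class of $g$ is $g^G$, and its centralizer is $C_G(g)$.

\paragraph{Basic Tools.}
We begin with the affine lemma.

\begin{theorem}[\cite{KLP68}]\label{thm:affine}
Let $f$ be a polynomial of degree at most $d$, with coefficients in a field containing $\F_q$, that is not identically zero on $\F_q^n$. Then $\Pr_{x\sim\F_q^n}[f(x)\ne0]\ge\delta_q(d)$.
\end{theorem}

The case of a larger coefficient field reduces to that of $\F_q$ by expanding the coefficients in a basis over $\F_q$. We will use the elementary inequalities
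\[
\delta_q(d)\ge q^{-d/(q-1)}\ge 2^{-d},\qquad \delta_q(d)\ge 1-d/q,\qquad \delta_q(d)\le 1-1/q\quad(d\ge1).
\]

A classical group $G$ in our sense is quasisimple, its centre consists of the scalar matrices in $G$, and $|G|\le q^{N^2}$ (see \cite{KL90}). We need the following bounds on its characters.

\begin{lemma}[Landazuri--Seitz \cite{LS74}, Fulman--Guralnick \cite{FG12}]\label{lem:degrees}
Let $G$ be a classical group of dimension $N\geq 7$ over $\F_q$.
\begin{enumerate}
\item Every non-trivial irreducible character has degree at least $q^{N/2-2}$ if $G$ is symplectic, and at least $q^{N-5}$ otherwise. In all cases the degree is at least $q^{N/4}$.
\item The number of conjugacy classes of $G$ is at most $27.2\,q^{N-1}\le q^{N+5}$.
\end{enumerate}
\end{lemma}

\begin{theorem}[Larsen--Tiep {\cite[Theorem A]{LT24}}]\label{thm:LT}
There is an absolute constant $c_0>0$ such that, for every finite quasisimple group $G$ of Lie type, every irreducible character $\chi$ and every $g\in G$,
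\[
|\chi(g)|\le\chi(1)^{1-c_0\log|g^G|/\log|G|}.
\]
\end{theorem}

We also use two textbook facts. First, $|\chi(g)|^2\le|C_G(g)|$ for every irreducible character $\chi$, by column orthogonality. The second can be read off the character table of $\SL_2(Q)$.

\begin{lemma}\label{lem:sl2}
Let $U_0$ be the upper unitriangular subgroup of $\SL_2(Q)$. Every non-trivial irreducible representation $\sigma$ of $\SL_2(Q)$ satisfies $\dim\sigma\ge(Q-1)/2$ and $\dim\sigma^{U_0}\le2$.
\end{lemma}

\section{Distance Lemma for Classical Groups}\label{sec:main}

We first choose the subgroup whose cosets will serve as affine spaces.

\begin{definition}[The subgroup $U$]\label{def:U}
In each case below, $W_1$ and $W_2$ are subspaces of $V$ of dimension $m$.
\begin{enumerate}
\item[(a)] For $\SL_N(q)$, let $m=\lfloor N/2\rfloor$ and write $V=W_1\oplus W_2\oplus R$. Let $U$ consist of the maps $I+B$, where $B$ maps $W_2$ into $W_1$ and vanishes on $W_1\oplus R$.
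\item[(b)] For $\Sp_N(q)$, let $m=N/2$ and write $V=W_1\oplus W_2$ with both summands totally isotropic. Let $U$ be the pointwise stabilizer of $W_1$. Its elements are the maps $I+B$, where $B$ vanishes on $W_1$ and maps $W_2$ to $W_1$ by a symmetric matrix with respect to dual bases.
\item[(c)] For $\SU_N(q)$ and $\Omega_N^\epsilon(q)$, let $\nu\ge3$ be the Witt index and let $m=\lfloor\nu/2\rfloor$. Write $V=W\oplus W'\oplus R$, where $W=W_1\oplus W_2$ and $W'$ are totally singular and dual to each other, and $R=(W\oplus W')^\perp$. Extend each $h\in\SL(W)$ to an isometry, acting by the inverse adjoint on $W'$ and trivially on $R$. These isometries lie in a copy of the perfect group $\SL_\nu(\K)$, hence in $G$. Let $U$ consist of the extensions of the maps $I+B$, where $B$ maps $W_2$ into $W_1$ and vanishes on $W_1$.
\end{enumerate}
\end{definition}

In case (c) the extension of $I+B$ acts on $W'$ as $I-B^*$, and the map $B\mapsto B^*$ is $\F_q$-linear. The dimension of $R$ is at most $1$ in the linear case, at most $3$ in the unitary case, and at most $4$ in the orthogonal case. This gives the following.

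\begin{observation}\label{obs:U}
We have $U=I+\mathfrak u$, where $\mathfrak u$ is an $\F_q$-linear space of matrices with $BB'=0$ for all $B,B'\in\mathfrak u$. Moreover $m\ge\max\{N/8,(N-4)/4\}$, and
\[
|U|\ge q^{m^2/2}\ge q^{N^2/128}\ge|G|^{1/128}.
\]
\end{observation}

Let $\pi$ be the distribution of $huh^{-1}$, where $h\in G$ and $u\in U$ are independent and uniform. The walk is the operator
\[
(P\phi)(g)=\E_{x\sim\pi}\phi(gx).
\]
The measure $\pi$ is invariant under conjugation and inversion. Therefore $P$ is self-adjoint, and on the isotypic component of an irreducible representation $\rho$ with character $\chi$ it acts as the scalar
\[
\lambda_\chi=\E_{u\in U}\frac{\chi(u)}{\chi(1)}=\frac{\dim\rho^U}{\dim\rho}\in[0,1].
\]
Our main technical lemma says that these scalars are small.

\begin{lemma}[Main Lemma]\label{lem:main}
There is an absolute constant $c>0$ such that every non-trivial irreducible character $\chi$ of a classical group satisfies
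\begin{enumerate}
\item $\lambda_\chi\le q^{6-N/8}$;
\item $\lambda_\chi\le\chi(1)^{-c}$.
\end{enumerate}
\end{lemma}

The two parts are proved in Sections~\ref{sec:field} and~\ref{sec:characters}. They will be played against the following lower bound, which is the only place where the degree of $f$ enters.

\begin{lemma}[The lower bound]\label{lem:lower}
Let $f$ have degree at most $d$, and let $S=\{g\in G:f(g)\ne0\}$. Then $P\one_S\ge\delta_q(d)\one_S$ pointwise.
\end{lemma}

\begin{proof}
Fix $g\in S$ and $h\in G$. For $B\in\mathfrak u$, the inverse of $gh(I+B)h^{-1}$ is $h(I-B)h^{-1}g^{-1}$. The entries of both matrices are affine functions of the $\F_q$-coordinates of $B$. Thus $B\mapsto f(gh(I+B)h^{-1})$ is a polynomial of degree at most $d$ on $\mathfrak u$, and it is non-zero at $B=0$. By Theorem~\ref{thm:affine} it is non-zero on at least a $\delta_q(d)$ fraction of $\mathfrak u$. Now average over $h$.
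\end{proof}

\subsection{An Explicit Bound Using Field Reduction}\label{sec:field}

Here we prove part 1 of Lemma~\ref{lem:main}. It is trivial for $N\le48$, so assume $N>48$.

Put $Q=|\K|^m=p^e$, and identify each of $W_1,W_2$ with $\F_Q$ as a $\K$-space. In the symplectic case, do this so that the form becomes $\mathrm{Tr}_{\F_Q/\F_q}(xy'-x'y)$. The group $H=\SL_2(Q)$ acts on $W_1\oplus W_2$. In cases (a) and (c) we extend this action to $V$ as in Definition~\ref{def:U}, trivially on $R$. In every case $H\le G$, and the upper unitriangular subgroup $U_0$ of $H$ lies in $U$.

For $z\in\F_Q^\times$, let $t_z=\mathrm{diag}(z,z^{-1})\in H$. Call $z$ \emph{generic} if the $2e$ elements $z^{\pm p^i}$, $0\le i<e$, are distinct.

\begin{claim}\label{clm:count}
At most $4\sqrt Q$ elements of $\F_Q^\times$ are not generic.
\end{claim}

\begin{proof}
Suppose that $z$ is not generic and lies in no proper subfield. Then $z^{p^j}=z^{-1}$ for some $0\le j<e$. Hence $z^{p^{2j}}=z$, which forces $e\mid 2j$. Since $e>1$ we have $z\neq\pm1$, so $j\ne0$. Therefore $j=e/2$ and $z^{\sqrt Q+1}=1$. There are at most $\sqrt Q+1$ such elements, and the proper subfields contain at most $\sum_{1\le i\le e/2}p^i\le2\sqrt Q$ elements in total.
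\end{proof}

\begin{claim}\label{clm:centralizer}
If $z$ is generic, then $|C_G(t_z)|\le q^{N/2}$ in the symplectic case, and $|C_G(t_z)|\le q^{N+15}$ in the other cases.
\end{claim}

\begin{proof}
The centralizer preserves each primary component of the semisimple map $t_z$. One component is $R$, on which $t_z$ is the identity; write $r=\dim R$. On each of the others, $t_z$ generates a field of order $Q$, and the centralizer acts linearly over this field. Genericity tells us which components are distinct.
\begin{itemize}
\item \textbf{Linear case.} The components are $W_1$, $W_2$ and $R$. This gives at most $Q^2q^{r^2}=q^N$ elements.
\item \textbf{Symplectic case.} The components are $W_1$ and $W_2$. They are dual, so an isometry preserving them is determined by its action on $W_1$. This gives at most $Q=q^{N/2}$ elements.
\item \textbf{Orthogonal case.} The eigenvalues on $W'$ are the inverses of those on $W$. So the components belonging to $z$ and to $z^{-1}$ each have dimension $2$ over $\F_Q$, and they are dual to each other. An element of the centralizer is determined by its action on the first of them and on $R$. This gives at most $Q^4q^{r^2}=q^{N-r+r^2}\le q^{N+12}$ elements.
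\item \textbf{Unitary case.} The eigenvalues are the $\K$-conjugates of $z,z^{-1}$ on $W$, and those of $z^{-q},z^{q}$ on $W'$. These four classes are distinct. So the centralizer preserves $W_1$, $W_2$, $W'$ and $R$, and its action on $W'$ is determined by that on $W$. This gives at most $Q^2q^{2r^2}=q^{N-r+2r^2}\le q^{N+15}$ elements.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}, part 1]
Let $\rho$ have character $\chi$. Decompose $\rho$ into irreducible representations of $H$ and apply Lemma~\ref{lem:sl2} to the non-trivial ones. This gives
\[
\dim\rho^U\le\dim\rho^{U_0}\le\dim\rho^H+\frac4{Q-1}\,\chi(1).
\]
A vector fixed by $H$ is fixed by every $t_z$, so $\dim\rho^H\le\E_{z\in\F_Q^\times}|\chi(t_z)|$.

For generic $z$, we combine the bound $|\chi(t_z)|^2\le|C_G(t_z)|$ with Claim~\ref{clm:centralizer} and Lemma~\ref{lem:degrees}. Since $N>48$, we get
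\[
\frac{|\chi(t_z)|}{\chi(1)}\le\max\big\{q^{2-N/4},\,q^{25/2-N/2}\big\}\le q^{7/2-N/8}.
\]
For the remaining $z$ we use $|\chi(t_z)|\le\chi(1)$ and Claim~\ref{clm:count}. Altogether,
\[
\lambda_\chi\le\frac{4+4\sqrt Q}{Q-1}+q^{7/2-N/8}\le\frac{16}{\sqrt Q}+q^{7/2-N/8}.
\]
Finally $Q\ge q^{(N-4)/4}$ and $16\le q^4$. So the right side is at most $q^{9/2-N/8}+q^{7/2-N/8}\le q^{6-N/8}$.
\end{proof}

\subsection{A Uniform Bound via Character Ratios}\label{sec:characters}

To apply Theorem~\ref{thm:LT}, we need most elements of $U$ to lie in large conjugacy classes.

\begin{claim}\label{clm:classes}
All but at most a $|G|^{-1/512}$ fraction of the elements $u\in U$ satisfy $|u^G|\ge|G|^{1/2080}$.
\end{claim}

\begin{proof}
Suppose first that $N\ge520$. By Lemma~\ref{lem:degrees}, the classes of size at most $|U|^{1/2}$ contain at most $q^{N+5}|U|^{1/2}$ elements in total. By Observation~\ref{obs:U} we have $q^{N+5}\le q^{N^2/512}\le|U|^{1/4}$. So these classes cover at most a $|U|^{-1/4}\le|G|^{-1/512}$ fraction of $U$. Every other class has size at least $|U|^{1/2}\ge|G|^{1/256}$.

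Now suppose that $N<520$. An element $u\ne I$ of $U$ is not central, so the permutation representation of $G$ on $u^G$ has a non-trivial constituent. By Lemma~\ref{lem:degrees},
\[
|u^G|\ge q^{N/4}\ge|G|^{1/(4N)}\ge|G|^{1/2080}.
\]
The identity accounts for a $1/|U|\le|G|^{-1/128}$ fraction of $U$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}, part 2]
Let $2c_1=\min\{1/512,\,c_0/2080\}$. By Claim~\ref{clm:classes}, Theorem~\ref{thm:LT} and the bound $\chi(1)\le|G|$,
\[
\lambda_\chi\le|G|^{-1/512}+\chi(1)^{-c_0/2080}\le2\chi(1)^{-2c_1}.
\]
If $\chi(1)^{c_1}\ge2$, this is at most $\chi(1)^{-c_1}$. Otherwise $q^{N/4}\le\chi(1)<2^{1/c_1}$, which leaves finitely many pairs $(G,\chi)$. For each of them $\lambda_\chi<1$, because the kernel of $\chi$ is central and so does not contain $U$. A sufficiently small $c\le c_1$ therefore works for all pairs.
\end{proof}

\subsection{Putting Everything Together}\label{sec:together}

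\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $d=0$ is trivial, so let $d\ge1$. Let $S$ be the support of $f$, let $\mu>0$ be its density, and write $\delta=\delta_q(d)$. Since $P$ preserves pointwise inequalities, Lemma~\ref{lem:lower} gives $P^k\one_S\ge\delta^k\one_S$ for every $k\ge1$. Hence
\begin{equation}\label{eq:return}
\langle\one_S,P^k\one_S\rangle\ge\delta^k\mu.
\end{equation}

For the first bound, take $k=1$. Separate the constant part of $\one_S$ and apply part 1 of Lemma~\ref{lem:main} to the rest. We obtain
\[
\delta\mu\le\mu^2+q^{6-N/8}\,\|\one_S-\mu\|_2^2\le\mu^2+q^{6-N/8}\mu.
\]
Dividing by $\mu$ proves \eqref{eq:sharp}.

For the second bound, take $k=\lceil10/c\rceil$. We estimate the convolution power $\pi^{*k}$ by Fourier inversion, as in \cite{DS81}. By part 2 of Lemma~\ref{lem:main} and Lemma~\ref{lem:degrees}, every $x\in G$ satisfies
\[
|G|\,\pi^{*k}(x)=\sum_\chi\chi(1)\lambda_\chi^k\,\overline{\chi(x)}\le1+\sum_{\chi\ne1}\chi(1)^{-8}\le1+q^{N+5}q^{-2N}\le1+\frac1q.
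\]
Thus the left side of \eqref{eq:return} is at most $(1+1/q)\mu^2$. It follows that $\mu\ge\delta^k(1-1/q)\ge\delta^{k+1}$, which is \eqref{eq:uniform} with $C=k+1$.
\end{proof}

\section{Equations With Constants}\label{sec:words}

A \emph{word with constants of length $\ell$} over a group $\Gamma$ is an expression
\[
w=\gamma_0\,x_{i_1}^{\pm1}\gamma_1\,x_{i_2}^{\pm1}\cdots x_{i_\ell}^{\pm1}\gamma_\ell,\qquad \gamma_j\in\Gamma.
\]
It is a \emph{mixed identity} if it evaluates to $1$ under every substitution of elements of $\Gamma$ for the variables. Classical groups can have short mixed identities; see \cite{BST,BEST26}. The next theorem says that a short word that is not a mixed identity is far from being one.

\begin{theorem}[Probability gap]\label{thm:words}
Let $G$ be a classical group of dimension $N$ over $\F_q$, and let $\Gamma=G/Z(G)$. Let $w$ be a word with constants of length $\ell$ that is not a mixed identity of $\Gamma$. Then, under a uniform substitution,
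\[
\Pr[w\ne1]\ge\max\Big\{2^{-C\ell},\;1-\frac{C\ell}q,\;2^{-\ell}-\ell\,q^{6-N/8}\Big\},
\]
where $C$ is the constant of Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
Let $x_1,\dots,x_r$ be the variables that occur, and let $x_i$ occur $\ell_i\ge1$ times, so that $\sum_i\ell_i=\ell$. Lift the constants to $G$. Then $w$ becomes a matrix-valued function on $G^r$, and the original word equals $1$ exactly when this matrix is scalar.

Choose $(a_1,\dots,a_r)\in G^r$ at which the matrix is not scalar. Some off-diagonal entry, or some difference of two diagonal entries, is non-zero there. Call this function $F$. It has degree at most $\ell_i$ in the $i$-th variable.

Reveal uniform $x_1,\dots,x_r\in G$ one at a time, and let $\mathcal E_i$ be the event that
\[
F(x_1,\dots,x_i,a_{i+1},\dots,a_r)\ne0.
\]
The event $\mathcal E_0$ always holds. For any $x_1,\dots,x_{i-1}$ satisfying $\mathcal E_{i-1}$, Theorem~\ref{thm:main} shows that $\mathcal E_i$ has conditional probability at least
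\[
\max\big\{\delta_q(\ell_i)^C,\;\delta_q(\ell_i)-q^{6-N/8}\big\}.
\]
Hence $\Pr[w\ne1]$ is at least the product of these quantities over $i$. The first two bounds follow from $\delta_q(\ell_i)\ge2^{-\ell_i}$ and $\delta_q(\ell_i)^C\ge1-C\ell_i/q$. For the third, note that lowering each of $r\le\ell$ factors in $[0,1]$ by at most $\varepsilon$, while keeping them non-negative, lowers their product by at most $\ell\varepsilon$.
\end{proof}

\section{Exact Bound for General Linear Groups}\label{sec:exact}

We now remove the error term for $\GL_N(q)$, when the polynomial involves only the entries of $g$. This determines the minimum distance of the Reed--Muller code on $\Mat_N(\F_q)$ restricted to the invertible matrices.

\begin{theorem}\label{thm:exact}
For every $q$ and $d\ge1$ there is $N_0$ such that the following holds for $N\ge N_0$. If $f$ is a polynomial over $\F_q$ of degree at most $d$ in the entries of $g$, and $f$ is not identically zero on $\GL_N(q)$, then
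\[
\Pr_{g\sim\GL_N(q)}[f(g)\ne0]\ge\frac{\delta_q(d)\,q^N-1}{q^N-1}.
\]
Equality holds for the polynomial \eqref{eq:extremal} evaluated on the first column.
\end{theorem}

In this section $q$ and $d$ are fixed, implied constants may depend on them, and $\psi$ is a non-trivial additive character of $\F_q$. We quote three facts. As before, $d=a(q-1)+b$ with $0\le b<q-1$.

\begin{enumerate}
\item[(F1)] There is $\eta=\eta(q,d)>0$ such that, for all large $n$, a non-zero polynomial function of degree at most $d$ on $\F_q^n$ has support of density either exactly $\delta_q(d)$ or at least $\delta_q(d)+\eta$. This follows from the known second weight of Reed--Muller codes \cite{Eri74,Bru10}.
\item[(F2)] If the density is exactly $\delta_q(d)$, then the support is $\Lambda^{-1}(Y)$ for a surjective linear map $\Lambda:\F_q^n\to\F_q^s$. If $b=0$, then $s=a$ and $Y$ is a point. If $b>0$, then $s=a+1$ and $Y$ consists of $q-b$ points on an affine line \cite{DGM70}.
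\item[(F3)] If $A$ has rank $r$, then $\E_{g\in\GL_N(q)}\psi(\tr(A^{\mathsf T}g))=\kappa(r):=(-1)^r\prod_{i=0}^{r-1}(q^{N-i}-1)^{-1}$ \cite{Del78}.
\end{enumerate}

The first step is to show that a polynomial of bounded degree cannot distinguish invertible matrices from arbitrary ones.

\begin{lemma}\label{lem:equi}
Uniformly over polynomials $f$ over $\F_q$ of degree at most $d$, as $N\to\infty$,
\[
\Pr_{g\sim\GL_N(q)}[f(g)\ne0]=\Pr_{A\sim\Mat_N(\F_q)}[f(A)\ne0]+o(1).
\]
\end{lemma}

\begin{proof}
Define $X_j(A)=q^{Nj}\Pr_J[J\subseteq\ker A]$, where $J$ is a uniform $j$-dimensional subspace of $\F_q^N$. Then $X_j\geq0$ and $\E X_j=1$. M\"obius inversion in the lattice of subspaces gives
\[
\one_{\GL_N(q)}=\sum_{j=0}^N\alpha_jX_j,\qquad \alpha_j=(-1)^jq^{\binom j2-Nj}\binom Nj_q .
\]
Here $|\alpha_j|\le4q^{-j(j+1)/2}$, and $\sum_j\alpha_j$ is the density of $\GL_N(q)$, which exceeds $1/4$. Also $\one[f=0]=\E_{t\in\F_q}\psi(tf)$. So it suffices to prove, for each fixed $j$, that $\E[(X_j-1)\psi(f)]\to0$ uniformly over $f$ of degree at most $d$.

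This correlation is at most the Gowers norm $\|X_j-1\|_{U^{d+1}}$ in absolute value (see \cite{Tao12}). Expanding the $2^{d+1}$-th power of the norm, it is enough to show that for every $\Sigma\subseteq\{0,1\}^{d+1}$,
\begin{equation}\label{eq:cube}
\E_{A_0,\dots,A_{d+1}}\ \prod_{x\in\Sigma}X_j\Big(A_0+\sum_{i=1}^{d+1}x_iA_i\Big)\longrightarrow1.
\end{equation}

Choose independent uniform $j$-dimensional subspaces $J_x$ for $x\in\Sigma$, and put $n=j|\Sigma|$. On the external direct sum $\bigoplus_xJ_x$ consider the linear maps
\[
\Phi(v)=\sum_xv_x,\qquad \Psi(v)=\sum_x(v_x,x_1v_x,\dots,x_{d+1}v_x),
\]
and let $\sigma\le\tau\le n$ be their ranks. All the kernel conditions hold together exactly when the block matrix $(A_0\mid\cdots\mid A_{d+1})$ vanishes on the image of $\Psi$. Thus the expectation in \eqref{eq:cube} equals $\E\,q^{N(n-\tau)}$.

We claim that $\sigma<n$ implies $\tau>\sigma$. Indeed, if $\tau=\sigma$, then $\ker\Phi=\ker\Psi$. So $\ker\Phi$ is closed under each map $(v_x)_x\mapsto(x_iv_x)_x$, and hence under multiplication by the indicator of any single point $x$. An element of $\ker\Phi$ with only one possibly non-zero component is zero. Therefore $\ker\Phi=0$, that is, $\sigma=n$.

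For $k<n$, there are $O(q^{Nk})$ tuples $(J_x)$ whose span has dimension $k$, out of $\Theta(q^{Nn})$ tuples in all. By the claim, the event $\sigma=k$ contributes $O(q^{N(k-n)})\cdot q^{N(n-k-1)}=O(q^{-N})$ to the expectation. The event $\sigma=n$ has probability $1-O(q^{-N})$, and on it $\tau=n$. This proves \eqref{eq:cube}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The equality case is the computation \eqref{eq:omega}. For the inequality, write $\delta=\delta_q(d)$, and let
\[
\omega=\delta-\frac{1-\delta}{q^N-1}
\]
be the claimed bound. If the support of $f$ in $\Mat_N(\F_q)$ has density at least $\delta+\eta$, then Lemma~\ref{lem:equi} finishes the proof. By (F1) and (F2), we may therefore assume that the support is $\Lambda^{-1}(Y)$, with $\delta=|Y|q^{-s}$.

For non-zero $\xi\in\F_q^s$, write $\xi\cdot\Lambda(g)=\tr(A_\xi^{\mathsf T}g)$, and let $r(\xi)\ge1$ be the rank of $A_\xi$. Put
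\[
\theta_Y(\xi)=\sum_{t\in\F_q^\times}\sum_{y\in Y}\psi(-t\,\xi\cdot y)=q\,\big|\{y\in Y:\xi\cdot y=0\}\big|-|Y|.
\]
Fourier inversion and (F3) give
\begin{equation}\label{eq:fourier}
\Pr_{g\sim\GL_N(q)}[f(g)\ne0]=\delta+q^{-s}\sum_{[\xi]}\theta_Y(\xi)\,\kappa(r(\xi)),
\end{equation}
where the sum has one term for each line through the origin.

Let $Y_0$ be a translate of $Y$ that contains the origin. If $\xi$ is constant on $Y$, then $\theta_{Y_0}(\xi)=(q-1)|Y|$, and $\theta_Y(\xi)$ is at most this. Otherwise $b>0$ and $\xi$ is injective on $Y$, so $\theta_Y(\xi)\le q-|Y|=\theta_{Y_0}(\xi)$. In both cases
\[
\theta_Y(\xi)\le\theta_{Y_0}(\xi)\qquad\text{and}\qquad\theta_{Y_0}(\xi)\ge1.
\]
Moreover $\sum_{[\xi]}\theta_{Y_0}(\xi)=q^s-|Y|$, by orthogonality of characters. There are two cases.

\begin{itemize}
\item \textbf{Case 1: every $r(\xi)$ equals $1$.} Since $\kappa(1)=-1/(q^N-1)$, the right side of \eqref{eq:fourier} is at least $\delta-q^{-s}(q^s-|Y|)/(q^N-1)=\omega$.
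\item \textbf{Case 2: some $r(\xi)$ is at least $2$.} The sum of $\theta_Y(\xi)$ over the lines with $r(\xi)=1$ is then at most $q^s-|Y|-1$. Each of the boundedly many other lines contributes $O(q^{-2N})$. So the right side of \eqref{eq:fourier} is at least $\omega+q^{-s}/(q^N-1)-O(q^{-2N})$, which exceeds $\omega$ for large $N$.\qedhere
\end{itemize}
\end{proof}

\begin{remark}
If $f$ is non-zero at the zero matrix, the inequality of Theorem~\ref{thm:exact} holds for every $N$. Embed the field $\F_{q^N}$ in $\Mat_N(\F_q)$. The sets $\F_{q^N}^\times g$ partition $\GL_N(q)$, and each becomes an $N$-dimensional linear space when the zero matrix is added. By Theorem~\ref{thm:affine}, each of them contains at least $\delta_q(d)q^N-1$ points of the support. We do not know whether the inequality holds for all $f$ and all $N$ with $d<N(q-1)$.
\end{remark}

\end{document}
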